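\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{The spectral portrait of the Orr--Sommerfeld model problem with a
monotone profile: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Small perturbations of a plane flow with velocity profile \(q(x)\),
\(|x|\leqslant1\), are governed by the Orr--Sommerfeld equation
\[
 (\partial_x^2-\alpha^2)^2\phi=
 i\alpha R\left[(q-\lambda)(\partial_x^2-\alpha^2)-q''\right]\phi,
\]
with wave number \(\alpha\) and Reynolds number \(R\). Its usual model for
small \(\eps^2=(\alpha R)^{-1}\) is the problem
\begin{gather}\label{ode}
 i\eps^2y''+q(x)y=\lambda y,\\ \label{bc}
 y(-1)=y(1)=0.
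\end{gather}
We ask where the eigenvalues of this problem go as \(\eps\to0\). The answer
for \(q=x\) was found in~\cite{Sh97,DSh}, and for \(q=x^2\) in~\cite{TSh}.
For analytic monotone profiles it is the subject of Shkalikov's
theorem~\cite[Theorem~1]{Sh03}; see also~\cite{Sh04}.

That theorem cannot be proved in its stated generality, because it is false
there: Theorem~\ref{th2} below gives a counterexample. We prove all its
conclusions, by a short argument, under one additional condition on \(q\).

Let \(q\) be real, increasing and analytic on \([-1,1]\). Put \(a=q(-1)\),
\(b=q(1)\) and \(\Pi=\{\lambda\mid a<\Re\lambda<b,\ \Im\lambda<0\}\).
Following~\cite{Sh03}, we write \(q\in AM\) if \textit{\(q\) extends
analytically to a domain \(D\) adjoining the segment, and maps
\(\overline D\) continuously and bijectively onto \(\overline\Pi\).} Then
\(q'>0\) on \((-1,1)\); we allow \(q'(\pm1)=0\). Let \(p=q^{-1}\). We identify
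points, paths and functions in the planes of \(z\) and \(w=q(z)\). The
additional condition is
\begin{equation}\label{H}
 |\arg q'|\leqslant\pi/4\ \text{ in } D,\qquad\text{equivalently,}\qquad
 |\arg p'|\leqslant\pi/4\ \text{ in }\Pi.
\end{equation}
It amounts to \(\Re (q')^2\geqslant0\). It holds for all increasing
Couette--Poiseuille profiles (polynomials of degree at most two), since for
them \((q')^2\) is an affine function of \(q\), nonnegative on \([a,b]\). It
also holds for \(q=\sin(\pi x/2)\), where \((q')^2=\pi^2(1-q^2)/4\).

For \(\lambda\in\Pi\) cut the \(w\)-plane vertically downwards from
\(\lambda\), let \(\varphi=\arg(w-\lambda)\in(-\pi/2,3\pi/2)\), and set
\begin{equation}\label{kS}
 k=\sqrt{i(w-\lambda)},\qquad \arg k=\frac\pi4+\frac\varphi2,\qquad
 S(w)=\int\limits_\lambda^w k\,p'\,dw .
\end{equation}
The spectrum is described by the functions
\[
 Q^+(\lambda)=S(b),\quad Q^-(\lambda)=S(a),\quad
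 Q(\lambda)=Q^+-Q^-=\int\limits_{-1}^1\sqrt{i(q(x)-\lambda)}\,dx .
\]
Integration by parts gives
\begin{equation}\label{parts}
 Q^+(\lambda)=k(b)\int\limits_0^1
 \left[p(b)-p\bigl(\lambda+\tau^2(b-\lambda)\bigr)\right]d\tau,
\end{equation}
and the same for \(Q^-\) with \(a\) in place of \(b\). So \(Q^\pm\) are
holomorphic in \(\Pi\) and continuous up to \([a,b]\), while \(Q\) is
holomorphic in the lower half-plane. Let \(\tilde\gamma_\pm\) and
\(\tilde\gamma_\infty\) be the zero sets of \(\Re Q^\pm\) and \(\Re Q\) in
\(\Pi\).

Here is the theorem of~\cite{Sh03} with condition~\eqref{H}
added.\footnote{In~\cite{Sh03} the first term of~\eqref{ode} is printed with
the opposite sign, which would reflect the spectrum into the upper
half-plane, and the end points of \(\gamma_\pm\) are interchanged. We correct
these misprints and specify the branches of the roots. Theorem~\ref{th2} is
unrelated to them.}

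\begin{theorem}\label{th1}
Let \(q\in AM\) satisfy~\eqref{H}.

{\rm(a)} The sets \(\tilde\gamma_+\) and \(\tilde\gamma_-\) are graphs over
\((a,b)\), ending at \(b\) and \(a\) respectively. The set
\(\tilde\gamma_\infty\) is a graph over the negative imaginary half-axis.
There is a point \(\lambda_0\in\Pi\) which is the only common point of any
two of these curves.

Let \(\gamma_+,\gamma_-,\gamma_\infty\) be their closed arcs from
\(\lambda_0\) to \(b,a,-i\infty\), and let \(\Gamma\) be the union of these
arcs. Fix \(\delta>0\), and let \(\Gamma'\) be the part of \(\Gamma\) outside
the \(\delta\)-neighbourhoods of \(a,b,\lambda_0\). For
\(\eps<\eps_0(\delta)\) the following holds.

{\rm(b)} All eigenvalues of~\eqref{ode},~\eqref{bc} lie within distance
\(\delta\) of \(\Gamma\).

{\rm(c)} Let \(\mu\in\Gamma'\) satisfy, for some \(j\in\mathbb Z\), the
equation of its arc:
\begin{align*}
 \pm Q^\pm(\mu)&=i\pi\eps(j-1/4)&&\text{on }\gamma_\pm,\\
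 Q(\mu)&=i\pi\eps j&&\text{on }\gamma_\infty.
\end{align*}
Then the disc \(|\lambda-\mu|<C(\delta)\eps^2\) contains exactly one
eigenvalue, and it is simple. There are no other eigenvalues outside the
\(2\delta\)-neighbourhoods of \(a,b,\lambda_0\).

{\rm(d)} Uniformly for \(\lambda\in\Gamma'\), the counting functions along
\(\gamma_\pm\) and \(\gamma_\infty\) are
\[
 N_\pm(\lambda)=\pm\frac{Q^\pm(\lambda)}{i\pi\eps}+O(1),\qquad
 N(\lambda)=\frac{Q(\lambda)}{i\pi\eps}+O(1).
\]
\end{theorem}

In (d) one cuts a thin neighbourhood of \(\Gamma\) along the normal at
\(\lambda\) and counts, with multiplicities, the eigenvalues in the bounded
piece. Thus \(N_\pm\) include the eigenvalues near the end points, and \(N\)
includes those near \(\gamma_+\cup\gamma_-\).

The next result shows that a condition such as~\eqref{H} is needed, and that
\(\pi/4\) cannot be replaced in it by \(\pi/2\).

\begin{theorem}\label{th2}
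There is a function \(q\in AM\), holomorphic and with \(\Re q'>0\) in a
neighbourhood of \(\overline D\), with the following property. Some bounded
domain \(U\), lying at a positive distance from
\(\tilde\gamma_+\cup\tilde\gamma_-\cup\tilde\gamma_\infty\), contains an
eigenvalue of~\eqref{ode},~\eqref{bc} for every sufficiently small \(\eps\).
\end{theorem}

The known method~\cite{Sh04,ShT} follows the Stokes lines as \(\lambda\)
moves, selects canonical domains for each of their positions, and connects
these domains by transition matrices. We use none of this, and no Airy
functions. Instead we go round one rectangle in the \(w\)-plane. This gives a
single formula for the characteristic determinant in the whole of \(\Pi\)
(Lemma~\ref{rect}). It has three terms, and \(\Gamma\) is the set where the
two largest terms balance.

The only asymptotic tool is the classical Liouville--Green
estimate~\cite[Ch.~6]{Ol}, whose proof we recall. Here \(k\) may be any
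branch of \(\sqrt{i(q-\lambda)}\) and \(S\) any primitive of \(k\,dz\);
equation~\eqref{ode} reads \(\eps^2y''=k^2y\). Primes on \(k\) and on
solutions mean \(d/dz\). Consider a piecewise smooth path along which \(q\) is
analytic and \(k\neq0\). Call it \textit{ascending} if \(\Re S\) does not
decrease along it, and \textit{descending} if \(\Re S\) does not increase.
Put
\[
 M=\int\left|k^{-1/2}(k^{-1/2})''\,dz\right|+\max|k'/k^2|,
\]
where the integral and the maximum are taken over the path. The symbol
\([1]\) denotes any factor \(1+O(\eps)\).

\begin{lemma}\label{LG}
For a given starting point there are solutions \(u,v\) of~\eqref{ode} such
that
\begin{align*}
 u&=k^{-1/2}e^{S/\eps}[1],&\eps u'&=k^{1/2}e^{S/\eps}[1]
   &&\text{on ascending paths},\\
 v&=k^{-1/2}e^{-S/\eps}[1],&\eps v'&=-k^{1/2}e^{-S/\eps}[1]
   &&\text{on descending paths}
\end{align*}
from this point. If \(\eps M\leqslant1\), each factor \([1]\) here is
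\(1+O(\eps M)\) with an absolute constant.
\end{lemma}

\begin{proof}
The substitution \(u=k^{-1/2}e^{S/\eps}g\) gives
\(g_{SS}+2\eps^{-1}g_S=\psi g\), where \(\psi=-k^{-3/2}(k^{-1/2})''\). The
solution with \(g=1\), \(g_S=0\) at the starting point \(z_0\) satisfies
\[
 g(z)=1+\frac\eps2\int\limits_{z_0}^z
 \left(1-e^{2(S(\xi)-S(z))/\eps}\right)\psi(\xi)g(\xi)\,dS(\xi).
\]
On an ascending path the exponential has modulus at most one. Gronwall's
inequality gives \(|g-1|\leqslant e^{\eps M}-1\), and differentiation gives
\(|g_S|\leqslant Me^{\eps M}\). Finally,
\(\eps u'=k^{1/2}e^{S/\eps}\bigl(g+\eps g_S-\eps k'g/(2k^2)\bigr)\). For \(v\),
change the signs of \(k\) and \(S\).
\end{proof}

Let \(y\) be the solution with \(y(-1)=0\), \(\eps y'(-1)=1\). The eigenvalues,
with their multiplicities, are the zeros of the entire function
\(\Delta(\lambda)=y(1)\). Write \(\{f,g\}=\frac\eps2(fg'-f'g)\). For any two
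solutions this is a constant, and
\begin{equation}\label{det}
 2\{v,u\}\Delta=v(-1)u(1)-u(-1)v(1).
\end{equation}
If \(\Re S\) is monotone on a path from \(-1\) to \(1\), apply Lemma~\ref{LG}
from its two ends. Then \(\{v,u\}=[1]\), and
\begin{equation}\label{two}
 2k_a^{1/2}k_b^{1/2}\Delta=e^{\Phi/\eps}[1]-e^{-\Phi/\eps}[1],\qquad
 \Phi=\int\limits_{-1}^1k\,dz,
\end{equation}
where \(k_a,k_b\) are the values of \(k\) at the ends. The next lemma avoids
the search for such a path.

\begin{lemma}\label{rect}
Let \(q\in AM\) satisfy~\eqref{H}. With the branches~\eqref{kS}, locally
uniformly in \(\Pi\),
\begin{equation}\label{three}
 2k_a^{1/2}k_b^{1/2}\Delta=e^{(Q^++Q^-)/\eps}
 \left(e^{-2Q^-/\eps}[1]-e^{-2Q^+/\eps}[1]+i[1]\right).
\end{equation}
\end{lemma}

\begin{proof}
Let \(\lambda=c-it\). Since \(dS=kp'\,dw\), condition~\eqref{H} shows that a
path in \(\Pi\) is ascending if \(|\arg(k\,dw)|\leqslant\pi/4\) on it.
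By~\eqref{kS}, this is so for vertical lines run downwards while
\(0\leqslant\varphi\leqslant\pi\), and for horizontal lines below \(\lambda\)
run away from the cut. The real segments from \(c\) to \(a\) and from \(c\) to
\(b\) are also ascending, because \(p'>0\) there.

Take the rectangle with vertices \(a,\ b,\ b-it,\ a-it\), and move three of
its sides slightly, away from \(\partial\Pi\) and from \(\lambda\). Namely,
leave \(a\) and \(b\) along short, almost vertical segments entering \(\Pi\).
They are ascending because \(0<\varphi<\pi\) at \(a\) and \(b\). Continue
vertically to points \(w_-\) and \(w_+\) of a horizontal line just below
\(\lambda\). This small overshoot is allowed, since \(|\arg p'|<\pi/4\) inside
\(\Pi\) by the maximum principle. The same polygon serves for all nearby
\(\lambda\), with \(M\) bounded.

In Lemma~\ref{LG} start \(u\) at \(c\), and start \(v_\pm\) at \(w_\pm\). At
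\(z=\pm1\) we know the asymptotics of both \(u\) and \(v_\pm\), so
\(\{v_\pm,u\}=[1]\). At the point where the bottom side meets the cut we know
the asymptotics of both \(v_+\) and \(v_-\). On the left bank of the cut
\(\varphi\) is larger by \(2\pi\) than on the right bank, so \(k^{1/2}\) is
multiplied by \(i\) and \(S\) by \(-1\). Hence \(\{v_+,v_-\}=-i[1]\). The
identity
\[
 \{v_+,u\}\,v_-=\{v_-,u\}\,v_++\{v_+,v_-\}\,u
\]
now gives \(v_-(1)=v_+(1)[1]-iu(1)[1]\). Insert this in~\eqref{det} with
\(v=v_-\):
\[
 2\Delta=v_-(-1)u(1)[1]-u(-1)v_+(1)[1]+iu(-1)u(1)[1].
\]
All values on the right are given by Lemma~\ref{LG}, and~\eqref{three}
follows.
\end{proof}

We now compare the three terms. Put \(f_\pm=\Re Q^\pm\).

\begin{lemma}\label{geom}
Under the assumptions of Theorem~\ref{th1}, assertion {\rm(a)} holds, and
\(\Gamma\cap\Pi\) is the set where the least of the numbers \(0,f_+,f_-\)
occurs at least twice. Moreover, \(\pm\Im Q^\pm>0\) on \(\tilde\gamma_\pm\),
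and \(\Im Q>0\). The derivatives of \(Q^\pm\) and \(Q\) do not vanish in
\(\Pi\).
\end{lemma}

\begin{proof}
Let \(\lambda=c-it\). On the real segment, \(\arg k\in(\pi/4,\pi/2)\) where
\(q>c\), and \(\arg k\in(\pi/2,3\pi/4)\) where \(q<c\). Hence \(\Im Q>0\), and
\(\Re Q\) is positive for \(c\leqslant a\) and negative for \(c\geqslant b\).
Also \(\partial_c\Re Q=\frac12\int_{-1}^1\Im(1/k)\,dx<0\). So
\(\tilde\gamma_\infty\) is a smooth graph \(c=c(t)\), \(t>0\).

Differentiate \(Q^\pm\) in \(\lambda\), and integrate first from \(\lambda\) to
\(c\) and then along the real axis:
\[
 (Q^\pm)'=-\frac i2(V+B_\pm),\qquad
 V=\int\limits_0^t\frac{p'(\lambda+i\tau)}{\sqrt\tau}\,d\tau,\qquad
 B_\pm=\int\limits_{p(c)}^{\pm1}\frac{dx}k .
\]
Here
\[
 -\frac\pi2<\arg B_+<-\frac\pi4\leqslant\arg V\leqslant\frac\pi4
 <\arg B_-<\frac\pi2 .
\]
This has two consequences. First,
\(\partial_tf_\pm=-\frac12\Re(V+B_\pm)<0\). Second,
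\(\arg(V+B_+)<\arg V<\arg(V+B_-)\), so the gradients of \(f_+\) and \(f_-\) are
linearly independent. On \(\tilde\gamma_\infty\) we have \(f_+=f_-\), and this
common value therefore has a nonzero derivative along the curve. It is
strictly monotone and vanishes at most once. A point of two of our curves
lies on the third, so there is at most one such point.

On \((a,b)\) we have \(\arg Q^\pm=\pm\pi/4\), so \(f_\pm>0\); likewise
\(f_+(a)>0\) and \(f_-(b)>0\). Integrating along the straight segments from
\(\lambda\) to \(b\) and \(a\), we get from~\eqref{H}
\[
 \tfrac32\varphi_\pm\leqslant\arg Q^\pm\leqslant\tfrac32\varphi_\pm+\tfrac\pi2,
\]
where \(\varphi_+=\arg(b-\lambda)\in(0,\pi/2)\) and
\(\varphi_-=\arg(a-\lambda)\in(\pi/2,\pi)\). This gives the signs of
\(\Im Q^\pm\) on \(\tilde\gamma_\pm\). It also shows that \(f_+<0\) for
\(t>\sqrt3(b-c)\), and \(f_-<0\) for \(t>\sqrt3(c-a)\). Thus
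\(\tilde\gamma_+\) and \(\tilde\gamma_-\) are smooth graphs over \((a,b)\) ending
at \(b\) and \(a\), and \(f_\pm>0\) exactly above \(\tilde\gamma_\pm\).

As \(f_-(b)>0\) and \(f_+(a)>0\), the upper of the two graphs is
\(\tilde\gamma_+\) near \(b\) and \(\tilde\gamma_-\) near \(a\). So they meet, at
a unique point \(\lambda_0\). It follows that \(\gamma_\pm\cap\Pi\) is the set
where \(f_\pm=0\leqslant f_\mp\). Finally, \(\gamma_\infty\) is the set where
\(f_+=f_-\leqslant0\), since the common value is monotone and is negative for
large \(t\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
\textit{Step 1: away from \(\Gamma\).} We claim that, locally uniformly in
\(\mathbb C\setminus\Gamma\),
\begin{equation}\label{one}
 \Delta=Ae^{\Phi/\eps}[1],
\end{equation}
where \(A\neq0\) and \(\Phi\) are holomorphic and independent of \(\eps\). Such
functions are unique, so it is enough to find them near each point. In
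\(\Pi\setminus\Gamma\) one term of~\eqref{three} dominates, by
Lemma~\ref{geom}. For the other points it suffices, by~\eqref{two}, to join
\(-1\) to \(1\) by a path on which \(\Re(k\,dz)>0\). This strict inequality
persists for nearby \(\lambda\).

If \(\lambda\notin\overline\Pi\), take the real segment and the principal
root. If \(\lambda=c-it\in\partial\Pi\setminus\{a,b\}\), this choice fails
only at \(x_0=p(c)\). Take instead the arc \(z=x-i\eta(1-x^2)\) with small
\(\eta>0\); only \(x\) near \(x_0\) need be checked. If \(t=0\), then
\(\Im q(z)<0\) there, so \(|\arg k|<\pi/4\). If \(t>0\), then \(x_0=\pm1\),
\(k(x_0)=\mp i\sqrt t\), and near \(x_0\)
\[
 \Re\Bigl(k(z)\frac{dz}{dx}\Bigr)=\Re k(x)-2\eta x\Im k(x)+
 O\bigl(\eta(1-x^2)+\eta^2\bigr)>0 .
\]

\textit{Step 2: near \(\Gamma'\).} Put \(F=\mp iQ^\pm\) and
\(\zeta=F/\eps+\pi/4\) near \(\gamma_\pm\). Put \(F=-iQ\) and \(\zeta=F/\eps\)
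near \(\gamma_\infty\). Then \(F>0\) on \(\Gamma'\), and the equations in (c)
read \(\zeta\in\pi\mathbb Z\). Near a bounded part of \(\Gamma'\) one term
of~\eqref{three} is exponentially smaller than the other two, which combine
into a sine:
\begin{equation}\label{sine}
 \Delta=E\cdot\left(\sin\zeta+O\bigl(\eps|F'|e^{|\Im\zeta|}\bigr)\right),
\end{equation}
where \(E\) is holomorphic and has no zeros.

The same formula, with \(F=-iQ\), holds for all large \(\lambda\) within
distance one of \(\Pi\). Indeed, \(\int_{-1}^zk\,dz\) is a constant multiple of
\(Z(z)=\int_{-1}^z(1-q/\lambda)^{1/2}dz\). As \(\lambda\to\infty\), the
function \(Z\) tends to \(z+1\) uniformly in a fixed complex neighbourhood of
\([-1,1]\). So it is univalent in a smaller one, and the preimage of the
segment \([0,Z(1)]\) is a path of bounded length from \(-1\) to \(1\). On this
path \(\Re S\) is monotone and \(M=O(|\lambda|^{-3/2})\). Since
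\(|F'|\sim|\lambda|^{-1/2}\), formula~\eqref{two} gives~\eqref{sine}.

In all these regions \(F''/F'\) is bounded. Also
\[
 |\sin\zeta|\geqslant\kappa\min\bigl(1,\operatorname{dist}
 (\zeta,\pi\mathbb Z)\bigr)e^{|\Im\zeta|}
\]
with an absolute constant \(\kappa>0\). Hence at a zero of~\eqref{sine} we
have \(\operatorname{dist}(\zeta,\pi\mathbb Z)=O(\eps|F'|)\). As
\(\zeta'=F'/\eps\), this zero lies within \(O(\eps^2)\) of a point \(\mu\) of
the arc with \(\zeta(\mu)\in\pi\mathbb Z\). Conversely, on the circle
\(|\lambda-\mu|=C\eps^2\) we have \(|\sin\zeta|\sim C\eps|F'|\). For large \(C\)
this exceeds the remainder, and Rouch\'e's theorem gives exactly one zero
inside.

An eigenfunction satisfies \(\lambda\|y\|^2=(qy,y)-i\eps^2\|y'\|^2\), so all
eigenvalues lie in \(\Pi\). The far part of \(\Pi\) is covered by~\eqref{sine},
and compact sets disjoint from \(\Gamma\) by~\eqref{one}. This proves (b)
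and~(c).

\textit{Step 3: counting.} Assertion (d) says that each counting function
equals \(F/(\pi\eps)+O(1)\). By (c), it suffices to prove this at one interior
point \(\lambda_*\) of each arc. Take a Jordan contour meeting \(\Gamma\) only
at \(\lambda_*\), where it crosses along a line \(\Re F=\mathrm{const}\). It
encloses the bounded component of \(\Gamma\setminus\{\lambda_*\}\). Move it by
\(O(\eps)\) so that \(\Re\zeta\in\pi/2+\pi\mathbb Z\) on the crossing arc. By
Step~2 this changes the number of enclosed zeros by \(O(1)\).

On either side of \(\Gamma\), the function \(Ae^{\Phi/\eps}\) is the larger of
the two exponential terms of \(E\sin\zeta\). Therefore
\(\Delta/(Ae^{\Phi/\eps})\) equals \(1+e^{-2|\Im\zeta|}+O(\eps)\) on the
crossing arc, and \(1+O(\eps)\) on the rest of the contour. It stays in the
right half-plane. Up to \(O(1)\), the increment of \(\arg\Delta\) is thus that
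of \(\Im\Phi/\eps\) along the contour cut at the crossing point. The two
values of \(\Phi\) at that point differ by \(\pm2iF\), and \(F>0\). By the
argument principle the contour encloses \(F(\lambda_*)/(\pi\eps)+O(1)\)
zeros.
\end{proof}

We turn to the counterexample. It is the Couette profile, flattened near one
wall. The flattening creates a branch point of \(q\) just outside \(D\), and
the contribution of this point to \(\Delta\) exceeds all three terms
of~\eqref{three}.

\begin{proof}[Proof of Theorem~\ref{th2}]
Let \(b=3\), \(0<a<h\), and
\[
 p(w)=w+h^{9/10}w^{1/10},\qquad p'(w)=1+\tfrac1{10}(h/w)^{9/10}.
\]
We shall fix a small \(h\), and then a much smaller \(a\). In the right
half-plane \(\Re p'>1\), so \(p\) is univalent there. Thus \(q=p^{-1}\) is a
profile of class \(AM\) on the segment \([p(a),p(b)]\), with \(\Re q'>0\) near
\(\overline D\). We work on this segment: its affine reduction to \([-1,1]\)
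only multiplies \(\eps\), \(Q\) and \(Q^\pm\) by a positive constant.

\textit{Step 1: reduction to one value of \(\lambda\).} For \(h=a=0\) we have
\[
 Q^+=\tfrac23e^{i\pi/4}(3-\lambda)^{3/2},\qquad
 Q^-=\tfrac23e^{i\pi/4}(-\lambda)^{3/2}.
\]
On the segment \([-i,1-i]\) we have \(0<\arg(3-\lambda)<\pi/6\) and
\(\pi/2\leqslant\arg(-\lambda)\leqslant3\pi/4\), so \(\Re Q^-<0<\Re Q^+\). Let
\(U\) be a small convex neighbourhood of this segment. By~\eqref{parts}, these
inequalities hold on \(\overline U\cap\overline\Pi\) for all small \(h\) and
\(a\). So \(U\) lies at a positive distance from all three curves.

Suppose that \(\Delta\) has no zeros in \(U\) for a sequence \(\eps\to0\). The
functions \(\eps\log|\Delta|\) are then harmonic in \(U\). They are uniformly
bounded above, by Gronwall's inequality for the pair \((y,\eps y')\). Where
\(\Re\lambda<0\) they tend to \(\Re Q\), by~\eqref{two} for the real segment.
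By Harnack's theorem and uniqueness of harmonic continuation, they tend to
\(\Re Q\) throughout \(U\). It is therefore enough to show that
\begin{equation}\label{goal}
 \lim_{\eps\to0}\eps\log|\Delta(\lambda)|>\Re Q(\lambda)\qquad
 \text{for }\lambda=1-i .
\end{equation}

\textit{Step 2: a path through a zero of \(p'\).} Fix \(\lambda=1-i\). Let
\(W\) be the half-plane \(\Im w>-1\) slit along the ray
\(e^{3\pi i/4}[0,\infty)\), with \(-5\pi/4<\arg w<3\pi/4\). The functions
\(p\), \(k\), \(S\) are holomorphic in the simply connected domain \(W\). So are
\(y\) and \(y'\) for every solution, because they satisfy the linear system
\(dy=y'p'\,dw\), \(\eps^2dy'=k^2yp'\,dw\). Note that \(\arg k(0)=5\pi/8\). We
first join \(0\) to \(b\) by three pieces.

The first piece is \(w=hs^{10}\), where \(s=r\omega\), \(\omega=e^{-i\pi/9}\)
and \(0\leqslant r\leqslant1\). Here \(p=h(s+s^{10})\), so
\[
 dS=hk\omega\,(1-10r^9)\,dr .
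\]
As \(h\to0\), \(\arg(k\omega)\) tends uniformly to
\(37\pi/72\in(\pi/2,\pi)\). So for small \(h\) the function \(\Re S\) decreases
to a nondegenerate minimum at \(r_*=10^{-1/9}\in(1/2,1)\), and then
increases. At \(r_*\) we have \(dS/dr=0\).

The second piece is the segment from \(he^{-10\pi i/9}\) to \(-i\beta\), where
\(\beta>0\) is small and is fixed before \(h\). For \(h\ll\beta\) we have
\(|w|\geqslant h/2\) on it, hence \(|p'-1|<1/5\), while \(\arg(k\,dw)\) is close
to \(\pi/8\). So this piece is ascending.

For the third piece put \(\sigma(w)=\frac23e^{i\pi/4}(w-\lambda)^{3/2}\). This
function maps the half-plane \(\Im w>-1\) conformally onto the sector
\(\pi/4<\arg\sigma<7\pi/4\), with \(\arg\sigma(0)=11\pi/8\) and
\(3\pi/8<\arg\sigma(b)<\pi/2\). For small \(\beta\), the arguments of
\(\sigma(-i\beta)\) and \(\sigma(b)\) therefore differ by less than \(\pi\), and
\[
 \Re\sigma(0)<\Re\sigma(-i\beta)<0<\Re\sigma(b).
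\]
Take the preimage of the segment \([\sigma(-i\beta),\sigma(b)]\). It avoids
the slit, on which \(\Re\sigma\leqslant\Re\sigma(0)\). It is ascending for
small \(h\), since \(dS=p'\,d\sigma\) and \(p'\to1\) uniformly on it.

Now fix \(h\), and put \(a=hs_0^{10}\). In the \(s\)-plane replace the initial
segment \([0,\omega/2]\) by \([s_0,\omega/2]\), with \(s_0>0\) so small that
\(\Re S\) still has a negative derivative along it. We obtain a path from
\(a\) to \(b\) in \(W\) which descends to the point \(r_*\) and then ascends.
The derivative \(p'\) vanishes on it only at \(r_*\). The value \(S_*\) of \(S\)
at this point satisfies \(\Re S_*<\Re S(a)\).

\textit{Step 3: the determinant.} Let \(y_-\) and \(y_+\) be the solutions with
\(y=0\), \(\eps y'=1\) at the left and the right end, respectively. For each
of them put
\[
 P=ky-\eps y',\qquad \rho=(ky+\eps y')/P .
\]
Apply Lemma~\ref{LG}, from both ends, to the part of the path between \(a\)
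and \(r=1/2\), and to the part between \(b\) and \(r=1\). At \(r=1/2\) for
\(y_-\), and at \(r=1\) for \(y_+\), the term with \(e^{-S/\eps}\) dominates. So
at these points
\begin{equation}\label{start}
 \rho_\pm=O(\eps),\qquad |P_\pm e^{S/\eps}|\asymp|e^{Q^\pm/\eps}| .
\end{equation}
Equation~\eqref{ode} gives
\[
 d\bigl(\rho e^{-2S/\eps}\bigr)=e^{-2S/\eps}(1-\rho^2)\frac{dk}{2k},\qquad
 d\log\bigl(Pe^{S/\eps}\bigr)=(1+\rho)\frac{dk}{2k}.
\]
Integrate these equations from \(r=1/2\) and from \(r=1\) towards \(r_*\). If
\(r'\) lies between \(r\) and \(r_*\), then
\(\Re(S(r)-S(r'))\geqslant\kappa_1(r-r')^2\) with a fixed \(\kappa_1>0\). As
long as \(|\rho|\leqslant1\), the first equation therefore gives
\(\rho=O(\sqrt\eps)\). By continuity this bound holds up to \(r_*\). The second
equation then shows that the estimate for \(P_\pm\) in~\eqref{start} also
holds at \(r_*\). Using the first equation again, we find at \(r_*\)
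\[
 \rho_--\rho_+=\int\limits_{1/2}^1e^{2(S_*-S(r))/\eps}\,
 \frac1{2k}\frac{dk}{dr}\,dr+O(\eps)=C_*\sqrt\eps\,(1+o(1)),
\]
where \(C_*\neq0\). The last equality is Laplace's method: at \(r_*\) we have
\(dS/dr=0\), \(\Re(d^2S/dr^2)>0\) and \(dk/dr\neq0\). Finally,
\[
 P_-P_+(\rho_--\rho_+)=2k\eps(y_-'y_+-y_-y_+')=-2k\Delta .
\]
Hence
\[
 \lim_{\eps\to0}\eps\log|\Delta|=\Re(Q^++Q^--2S_*)
 =\Re Q+2\Re\bigl(S(a)-S_*\bigr)>\Re Q,
\]
which is~\eqref{goal}.
\end{proof}

We close with some remarks on earlier work. The graph \(\Gamma\) and the
formulae of Theorem~\ref{th1} are due to Shkalikov, and the closest earlier
argument is his~\cite{Sh04}. It needs paths between \(-1\) and \(1\) which
carry the WKB asymptotics and stay in the domain of analyticity of \(q\). The
definition of \(AM\) does not provide them, and in our example the branch
point is in the way. Condition~\eqref{H} removes this obstacle. We do not
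claim that it is necessary; for instance, it leaves out \(q=e^x\). For
polynomial potentials the limit graph is described in~\cite{ShT}.

The general tools used above are known. The numerical range argument, the
study of the curves through the derivatives of the phase integrals, and the
use of Rouch\'e's theorem follow~\cite{Sh04}. Passing round a turning point in
the complex plane is Zwaan's idea, see~\cite{He}, and finding the connection
constant from three recessive solutions is standard, see~\cite{Fe}. The
minimum of \(\Re S\) at the point where \(q(x)=\Re\lambda\) underlies the
pseudomodes of Davies~\cite{Da}. The equation for \(\rho\) is the usual one for
a reflection coefficient, cf.~\cite{Br}. That real singularities of a profile
create new spectral curves was shown by Redparth~\cite{Re} and by Ishkin and
Marvanov~\cite{IM}. Theorem~\ref{th2} exhibits a related effect of a complex
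singularity, within the class \(AM\).

\end{document}
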